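\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Type}{Type}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\CC}{\mathcal C}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{Thm}{Theorem}
\newtheorem{theorem}[Thm]{Theorem}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{proposition}[Thm]{Proposition}
\newtheorem{corollary}[Thm]{Corollary}
\newtheorem{definition}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}

\begin{document}
\sloppy
\title[De Branges subspaces of the same type]
{On de Branges subspaces of the same exponential type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{De Branges spaces, indivisible intervals, exponential type, factorization of entire functions.}

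\subjclass[2020]{Primary: 46E22, Secondary: 30D15, 31A05, 47B32}

\begin{abstract}
Given a regular de Branges space, let $d(a)$ be the codimension of its smallest de Branges subspace of exponential type $a$ in the largest one. Belov and Borichev proved that $d\le 1$ if the spectrum is $\mathbb Z$. We find restrictions on $d$ which are valid for every spectrum. For every uniformly discrete spectrum, we prove that these restrictions describe exactly the functions $d$ that occur. An example shows that uniform discreteness cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction and main results}

The de Branges subspaces of a de Branges space form a chain, and the exponential type is a nondecreasing function on this chain. For general background we refer to \cite{dB,Rem,Rom}, and for the problem of finding the largest type in a chain to \cite{BS,Po}. We ask where, and for how long, the type can stay constant when the spectrum is given.

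We work with the Cauchy transform model. Let $A$ be a real entire function of the Cartwright class, of exponential type $\tau>0$, all of whose zeros are real and simple. Its zero set $T$ is called the spectrum. Consider two measures on $T$ with positive masses $\mu_t$ and $\nu_t$ related by
$$
\mu_t\nu_tA'(t)^2=1,\qquad t\in T.
$$
We say that $\nu$ is {\it regular} if
$$
\sum_{t\in T}\frac{\mu_t+\nu_t}{1+t^2}<\infty .
$$
Such measures exist if and only if $\sum_{t\in T}(1+t^2)^{-1}|A'(t)|^{-1}<\infty$, which we always assume. For regular $\nu$, the space
$$
\HH=\HH(\nu)=\mathcal{HC}(A,\mu)=\biggl\{A(z)\sum_{t\in T}\frac{c_t\mu_t^{1/2}}{z-t}:\ \{c_t\}\in\ell^2\biggr\}
$$
with the norm $\|\{c_t\}\|_{\ell^2}$ is a regular de Branges space, and restriction to $T$ is a unitary map of $\HH$ onto $L^2(\nu)$. In this way one gets all the spaces of positive type which correspond to canonical systems on a finite interval.

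\subsection{Subspaces of the same type}
For $0\le a\le\tau$, let $\HH_a^+$ be the set of functions in $\HH$ of type at most $a$, and let $\HH_a^-$ be the closure of the set of functions in $\HH$ of type less than $a$, with $\HH_0^-=\{0\}$. These are the largest and the smallest subspaces of type $a$ in the chain. Set
$$
d_\nu(a)=\dim(\HH_a^+\ominus\HH_a^-).
$$
A finite value $d_\nu(a)=n$ means that the type equals $a$ along exactly $n$ contiguous indivisible intervals. The chain is {\it thin}, in the terminology of \cite{BB}, if $d_\nu$ vanishes on $(0,\tau]$.

The main result of Belov and Borichev \cite[Theorem 6]{BB} is that $d_\nu\le1$ for $T=\mathbb Z$. They also showed that in this case the set $\{d_\nu=1\}$ may contain a given countable subset of $(0,\pi)$, and they found the possible number of contiguous indivisible intervals for some perturbations of $\mathbb Z$ with precise asymptotics of $A$ \cite[Theorem 2, Propositions 10--12]{BB}. Related restrictions on codimensions in a chain appear in the spectral synthesis problem, see \cite[Section 2]{BaBe}.

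It turns out that the values of $d_\nu$ at different points are tied together, and that they are governed by the size of $|A(x+i)|$. Given a function $k:[0,\tau]\to\{0,1,2,\dots,\infty\}$, we write $\kappa(a)=k(a)$ if $k(a)<\infty$, and $\kappa(a)=0$ otherwise.

\begin{definition}
The function $k$ is admissible for $A$ if the following conditions hold.
\begin{enumerate}
\item[(A1)] The set $\{k>0\}$ is at most countable.
\item[(A2)] For every finite, possibly empty, set $E\subset(0,\tau)$ of cardinality $|E|$,
$$
\int_{\mathbb R}\biggl(\frac{|x+i|^{K}}{|A(x+i)|}\biggr)^{\frac1{|E|+1}}\frac{dx}{1+x^2}<\infty,
\qquad K=\sum_{a\in E\cup\{0,\tau\}}\kappa(a).
$$
\item[(A3)] If $k$ takes the value $\infty$, then there is an entire function $U$ of zero exponential type, not a polynomial, such that $|U(x)|\le|A(x+i)|$, $x\in\mathbb R$.
\end{enumerate}
\end{definition}

Our first result requires no assumptions on the spectrum.

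\begin{theorem}\label{nec}
For every regular measure $\nu$, the function $d_\nu$ is admissible for $A$.
\end{theorem}

The main result is the converse. Recall that $T$ is uniformly discrete if the distances between its points are bounded away from zero. Such a set may have arbitrarily long gaps.

\begin{theorem}\label{main}
Let $T$ be uniformly discrete. A function $k$ is equal to $d_\nu$ for some regular measure $\nu$ on $T$ if and only if $k$ is admissible for $A$.
\end{theorem}

\subsection{Consequences and limitations}

\begin{corollary}\label{cor}
Let $T$ be uniformly discrete.
\begin{enumerate}
\item[(i)] If $|A(x+i)|\asymp(1+|x|)^\gamma$, then the functions $d_\nu$ are exactly the functions $k$ satisfying {\rm(A1)} and
$$
k(0)+k(\tau)+\sum_{0<a<\tau}\bigl(k(a)-1\bigr)_+<1+\gamma .
$$
\item[(ii)] The estimate $d_\nu\le1$ holds for all regular $\nu$ if and only if
$$
\int_{\mathbb R}\frac{dx}{(1+|x|)\,|A(x+i)|^{1/2}}=\infty
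$$
and there is no function $U$ as in {\rm(A3)}.
\item[(iii)] Some regular measure on $T$ generates a thin chain.
\end{enumerate}
\end{corollary}

Indeed, in (i) there is no function $U$, and (A2) reads $K-|E|<1+\gamma$. By Theorem~\ref{nec}, the integrals in (A2) always converge for $K=0$, and this gives (iii). For (ii), use one-point sets $E$ in one direction. In the other direction, use H\"older's inequality and the functions $k$ equal to $2$ or $\infty$ at one interior point and to $0$ elsewhere.

Thus, for $T=\mathbb Z$ the functions $d_\nu$ are precisely the indicators of the at most countable subsets of $(0,\pi)$. If $T$ is uniformly discrete and $|A(x+i)|\asymp\log^\beta(2+|x|)$, then the conclusion of the Belov--Borichev theorem holds exactly for $\beta\le2$. The value $\infty$ is not a limit case of the finite values. For $A(z)=\sin(\pi z)\cos(\pi\sqrt z)$ we have $|A(x+i)|\gtrsim(1+|x|)^{-1/2}$ on $\mathbb R$ and $|A(x+i)|\lesssim1$ for $x>0$. Hence the possible values of $d_\nu(a)$, $0<a<\pi$, are $0$, $1$ and $\infty$.

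For general spectra we do not obtain a description of the functions $d_\nu$. The next result shows that Theorem~\ref{main} fails already for a union of two uniformly discrete sets, and that any general description has to distinguish between different interior points $a$.

\begin{proposition}\label{example}
For every integer $N\ge2$ there is a function $A$ of type $2\pi$ with $|A(x+i)|\asymp(1+|x|)^N$ such that every regular measure $\nu$ satisfies $d_\nu(\pi)\ge N$ and $d_\nu(a)\le1$, $a\ne\pi$.
\end{proposition}

\subsection{Notation and organization of the paper}
We write $z=x+iy$ and
$$
\jb z=(1+|z|^2)^{1/2},\quad L(x)=\log\jb x,\quad d\Pi=\frac{dx}{\jb x^{2}},\quad W(x)=|A(x+i)|.
$$
The symbols $\lesssim$, $\gtrsim$, $\asymp$ denote estimates up to positive constant factors. The zero set of $F$ is $\ZZ_F$, and
$$
R_\zeta F(z)=\frac{F(z)-F(\zeta)}{z-\zeta},\qquad \CC\sigma(z)=\sum_t\frac{\sigma_t}{z-t}.
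$$
An entire function which is not a polynomial is said to have degree $\infty$.

Section~\ref{s2} expresses $d_\nu$ as the rank of a bilinear form. Theorem~\ref{nec} and Proposition~\ref{example} are proved in Section~\ref{s3}. In Section~\ref{s4} we split an entire function into factors with prescribed types and lower bounds. This is used in Section~\ref{s5} to construct a family of measures with $d_\nu\ge k$. In Section~\ref{s6} we show that a generic measure in this family has $d_\nu=k$.

\section{Cauchy transforms and duality}\label{s2}

We use standard properties of the Cartwright class, see \cite[Lectures 16, 17]{Le}. By Krein's theorem, it consists of the entire functions of bounded type in both half-planes. For such functions,
$\Type(F)=\limsup_{|y|\to\infty}|y|^{-1}\log|F(iy)|$,
and the limit exists if $F$ is real and has only real zeros. A function of zero exponential type is a polynomial if it has polynomial growth on a line or finitely many zeros. These facts give the following principle.
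\begin{itemize}
\item[(P)] Let $\Psi$ be a quotient of Cartwright functions whose poles are real and simple, with residues $\sigma_t$ such that $\sum|\sigma_t|/\jb t<\infty$. If $\Psi(iy)\to0$ as $|y|\to\infty$, then $\Psi=\CC\sigma$.
\end{itemize}
Indeed, $\Psi-\CC\sigma$ is a Cartwright function tending to zero along $i\mathbb R$. In particular, $\HH$ contains all Cartwright functions of type less than $\tau$ which lie in $L^2(\nu)$, for instance $\sin(bz)/z$ with $0<b<\tau$.

From the de Branges theory we need two facts, see \cite[Theorems 22, 23, 35]{dB} and \cite{Rom}. First, the nonzero closed subspaces of $\HH$ invariant under $F(z)\mapsto\overline{F(\bar z)}$ and under all $R_\zeta$ are regular de Branges spaces, and they are totally ordered by inclusion. Second, every regular de Branges space has the form $\mathcal{HC}(B,\mu')$, with a real Cartwright function $B$ having only simple real zeros and with a regular measure.

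Note also that $R_0$ has no nonzero eigenvalues on entire functions. Therefore, an $R_0$-invariant space of entire functions of dimension $n<\infty$ is the space of polynomials of degree less than $n$.

The roles of $\mu$ and $\nu$ are symmetric. Set $\tH=\HH(\mu)=\mathcal{HC}(A,\nu)$. The form
$$
[F,S]=\sum_{t\in T}\frac{F(t)S(t)}{A'(t)},\qquad F\in\HH,\ S\in\tH,
$$
identifies $\tH$ with the dual of $\HH$.

\begin{lemma}\label{dual}
The annihilator of $\HH_a^-$ is $\tH^+_{\tau-a}$, and the annihilator of $\tH^-_{\tau-a}$ is $\HH^+_a$. Consequently, $\HH_a^+$ is closed, and $d_\nu(a)=d_\mu(\tau-a)$ is the rank of the form $[\cdot,\cdot]$ on $\HH^+_a\times\tH^+_{\tau-a}$.
\end{lemma}

\begin{proof}
If $\Type(F)+\Type(S)<\tau$, then $FS/A=\CC(FS/A')$ by (P), and so $[F,S]=\lim_{y\to\infty}iy\,(FS/A)(iy)=0$. Conversely, let $S$ annihilate $\HH_a^-$, and take $F(z)=\sin(bz)/z$ with $0<b<a$. Then
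$$
0=[R_\zeta F,S]=(FS/A)(\zeta)-\CC(FS/A')(\zeta).
$$
Hence $FS/A$ tends to zero along $i\mathbb R$, and $\Type(S)\le\tau-b$. This proves the first assertion, which is trivial for $a=0$. The second one is symmetric to it.
\end{proof}

Let $\mathcal A(\nu)$ be the set of real Cartwright functions $F\not\equiv0$ such that $F/\jb t\in L^2(\nu)$ and $F(iy)=O(|A(iy)|)$, $|y|\to\infty$. For $F\in\mathcal A(\nu)$, the functions $R_\zeta F$, $\zeta\in\mathbb C$, belong to $\HH$ by (P). Denote their closed linear span by $\HH_F$. By the resolvent identity, $\HH_F$ is invariant under all $R_\zeta$. The ordering property then gives
\begin{equation}\label{between}
\HH_a^-\subset\HH_F\subset\HH_a^+,\qquad a=\Type(F).
\end{equation}
The next lemma is a variant of the criteria in \cite[Section 2]{BB}.

\begin{lemma}\label{rank}
Let $F\in\mathcal A(\nu)$, $S\in\mathcal A(\mu)$, and $FS=AU$ with an entire function $U$. Then the rank of $[\cdot,\cdot]$ on $\HH_F\times\tH_S$ is $\deg U$. In particular, if $\Type(F)=a$ and $\Type(S)=\tau-a$, then $d_\nu(a)\ge\deg U$.
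\end{lemma}

\begin{proof}
For $H\in\{1,F,S\}$ and distinct nonreal $z,\zeta$, principle (P) gives
$$
\sum_{t\in T}\frac{H(t)}{A'(t)(t-z)(t-\zeta)}=-\frac{(H/A)(z)-(H/A)(\zeta)}{z-\zeta}.
$$
We expand $(F(t)-F(z))(S(t)-S(\zeta))$ and use that $FS=0$ on $T$. After cancellation we get $[R_zF,R_\zeta S]=R_\zeta U(z)$. So the rank is the dimension of the span of the functions $R_\zeta U$, which is $\deg U$.
\end{proof}

\section{Arbitrary spectra}\label{s3}

\subsection{Restrictions on the chain. Proof of Theorem~\ref{nec}}

\begin{lemma}\label{gap}
Let $\Psi$ be a quotient of Cartwright functions whose poles are real and simple, with residues $r_t$ such that $\sum|r_t|/\jb t^{2}<\infty$. If $\Psi(iy)=O(e^{-\eps|y|})$ as $|y|\to\infty$, for some $\eps>0$, then $\Psi(\cdot+i)\in L^1(\Pi)$.
\end{lemma}

\begin{proof}
Take distinct real points $p,q$ which are not poles of $\Psi$. By (P), $\Psi(z)=(z-p)(z-q)\,\CC\sigma(z)$ with a finite measure $\sigma$. For $y>0$,
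$$
\CC\sigma(z)=-i\int_0^\infty e^{i\xi z}\widehat\sigma(\xi)\,d\xi,\qquad \widehat\sigma(\xi)=\sum_t\sigma_te^{-i\xi t}.
$$
The decay of this Laplace transform implies that $\widehat\sigma=0$ on $[0,\eps]$. Hence we may insert in the integral a smooth factor equal to $0$ for $\xi\le0$ and to $1$ for $\xi\ge\eps$. This represents $\CC\sigma(x+i)$ as the convolution of $\sigma$ with a Schwartz function, so $\CC\sigma(\cdot+i)\in L^1(\mathbb R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nec}]
Let $k=d_\nu$. Condition (A1) holds because $\HH$ is separable.

To prove (A2), let $E=\{a_1<\dots<a_m\}$, $a_0=0$, $a_{m+1}=\tau$, and $\kappa_j=\kappa(a_j)$. For $1\le j\le m+1$, write $\HH^+_{a_j}=\mathcal{HC}(B_j,\mu^{(j)})$, with $B_{m+1}=A$, and let $\nu^{(j)}$ be the corresponding second measure. Then $\Type(B_j)=a_j$. Set also $B_0(z)=z^{\kappa_0}$.

By Lemma~\ref{dual} applied to $\HH^+_{a_j}$, the functions of zero type in $\mathcal{HC}(B_j,\nu^{(j)})$ form a space of dimension $k(a_j)$. If $0<k(a_j)<\infty$, this space consists of the polynomials of degree less than $k(a_j)$. Thus
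\begin{equation}\label{mom}
\jb t^{\kappa_j-1}\in L^2(\mu^{(j)}),\qquad 1\le j\le m+1;
\end{equation}
for $\kappa_j=0$ this is just regularity. Furthermore,
\begin{equation}\label{prev}
B_{j-1}/\jb t\in L^2(\nu^{(j)}),\qquad 1\le j\le m+1.
\end{equation}
For $j\ge2$ this holds because $B_{j-1}/(\cdot-\lambda)\in\HH^+_{a_{j-1}}\subset\HH^+_{a_j}$, $\lambda\in\ZZ_{B_{j-1}}$. For $j=1$, either $\kappa_0=0$ or $z^{\kappa_0-1}\in\HH_0^+$.

By \eqref{mom}, \eqref{prev} and the Cauchy--Schwarz inequality,
$$
\sum_{t\in\ZZ_{B_j}}\frac{\jb t^{\kappa_j-2}|B_{j-1}(t)|}{|B_j'(t)|}<\infty .
$$
Since $a_{j-1}<a_j$, Lemma~\ref{gap} applies to each of the $m+1$ functions $z^{\kappa_j}B_{j-1}/B_j$. Their product is $z^K/A$, and (A2) follows from H\"older's inequality.

Finally, let $k(a)=\infty$. An infinite-dimensional Hilbert space cannot consist only of polynomials. If $a>0$, write $\HH_a^+=\mathcal{HC}(B,\mu')$. As above, the dual space contains a function $U$ of zero type which is not a polynomial. Estimating the Cauchy transforms which represent $U/B$ and $B/((\cdot-\lambda)A)$, $\lambda\in\ZZ_B$, we obtain
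$$
|U(x+i)|\lesssim\jb x|B(x+i)|\lesssim\jb x^3W(x).
$$
If $a=0$, we find such a function directly in $\HH_0^+$. It remains to remove three zeros of $U$, shift the variable and multiply by a constant.
\end{proof}

\begin{remark}\label{rem}
Let $\nu$ be any positive measure on $\mathbb R$ with $\int\jb t^{-2}d\nu<\infty$ whose restriction to $T$ is regular. For $a<\tau$, define $\HH_a^+$ as the space of Cartwright functions of type at most $a$ in $L^2(\nu)$. It embeds contractively into $\HH(\nu|_T)$, so it is complete, and it is either zero or a regular de Branges space. The proof above, with $\nu^{(m+1)}=\nu|_T$, shows that the corresponding function $d_\nu$ on $[0,\tau)$, extended by zero at $\tau$, is admissible for $A$.
\end{remark}

\subsection{Close pairs of points. Proof of Proposition~\ref{example}}
Let $\delta_n=(2+|n|)^{-N}$, and let $Q$ be a real polynomial of degree $N$ with simple zeros in $\frac12+\mathbb Z$. Set
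$$
B(z)=\sin(\pi z)\prod_{n\in\mathbb Z}\Bigl(1-\frac{\delta_n}{z-n}\Bigr),\qquad A(z)=Q(z)B(z)\sin(\pi z).
$$
We have $|B(z)|\asymp|z-n-\delta_n|$ for $|z-n|\le1/2$, and $|B(z)|\asymp|\sin(\pi z)|$ outside these discs. Hence $W(x)\asymp\jb x^N$ and $|A'|\asymp1$ on $T$.

Let $\nu$ be regular. The restrictions of $\nu$ and $\mu$ to $\mathbb Z$ are regular with respect to $\sin(\pi z)$. By Remark~\ref{rem}, $d_\nu(a)\le1$ and $d_\mu(a)\le1$ for $a<\pi$. By Lemma~\ref{dual}, $d_\nu(a)\le1$ for all $a\ne\pi$. On the other hand, $F=Q\sin(\pi z)$ and $S=QB$ have type $\pi$, are bounded on $T$, and satisfy $FS=AQ$. By Lemma~\ref{rank}, $d_\nu(\pi)\ge N$. \qed

\section{Factorization with prescribed lower bounds}\label{s4}

From now on, the distances between the points of $T$ are at least $\delta$, where $0<\delta\le1$.

Let $\mathcal E$ be the class of real Cartwright functions $H\not\equiv0$ whose zeros are real and whose number of zeros in unit intervals is bounded. The Hadamard factorization shows that for $H\in\mathcal E$ the modulus $|H(x+iy)|$ is nondecreasing in $|y|$, the function $(H'/H)'(x+i)$ is bounded, and
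\begin{equation}\label{elem}
\begin{gathered}
|(H'/H)(x+i)|\lesssim 1+L(x),\\
|H(z)|\asymp|H(x+i)|\quad\text{if } |y|\le1,\ \dist(z,\ZZ_H)\ge c>0.
\end{gathered}
\end{equation}
In the same way, $|A'(t)|\asymp W(t)$ for $t\in T$.

\subsection{Potentials}
Denote by $P[f]$ the Poisson integral of $f\in L^1(\Pi)$, taken in both half-planes. Let $\mathcal P_b$ be the class of continuous subharmonic functions $s$ in $\mathbb C$ of the form $s=P[s|_{\mathbb R}]+b|y|$. The Riesz measure $n_s=\Delta s/(2\pi)$ is supported on $\mathbb R$. Averaging over discs gives $s(z)\lesssim\jb z$. Hence, by the Hadamard representation and symmetry,
\begin{equation}\label{dy}
\partial_ys(z)=\int\frac{y\,dn_s(t)}{|z-t|^2},\qquad y>0.
\end{equation}
We call $s$ {\it uniform} if $dn_s\asymp dx$. In this case $\partial_ys\asymp1$ for $y>0$.

If $B\in\mathcal E$ is a divisor of $A$ of type $b$, then
$$
u_B(z)=\frac1\delta\int_{-\delta/2}^{\delta/2}\log|B(z+\xi)|\,d\xi
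$$
belongs to $\mathcal P_b$. Its Riesz measure spreads a unit mass evenly over each interval $(t-\delta/2,t+\delta/2)$, $t\in\ZZ_B$. By \eqref{dy} and the bound on $(B'/B)'$,
\begin{equation}\label{uB}
u_B(x)=u_B(x+i)+O(1)=\log|B(x+i)|+O(1).
\end{equation}

In the other direction, let $s\in\mathcal P_b$, and let $n_X$ be the counting measure of a uniformly discrete set $X\subset\mathbb R$. Suppose that $n_X-n_s$ has a bounded distribution function $D$. Set
$$
\Phi_D(z)=\Re\int_{\mathbb R}D(t)\Bigl(\frac1{z-t}+\frac t{1+t^2}\Bigr)dt .
$$
Then $\Delta\Phi_D=2\pi(n_X-n_s)$, and so
\begin{equation}\label{atom}
s+\Phi_D=\log|H|
\end{equation}
for a real entire function $H$ with $\ZZ_H=X$. In each half-plane $\Phi_D$ has a bounded harmonic conjugate, and hence it is a Poisson integral. By Krein's theorem, $H\in\mathcal E$ and $\Type(H)=b$. A direct estimate gives $|\Phi_D(x+i)|\lesssim1+L(x)$.

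The next lemma is a form of the classical Riesz decomposition property of potentials, which goes back to Mokobodzki; see, for example, \cite{BH}. We include the usual proof.

\begin{lemma}\label{riesz}
Let $s_j\in\mathcal P_{b_j}$, $j=1,2$, let $u\in\mathcal P_{b_1+b_2}$, and let $s_1+s_2\le u$ on $\mathbb R$. Then $u=u_1+u_2$, where $u_j\in\mathcal P_{b_j}$ and $u_j\ge s_j$.
\end{lemma}

\begin{proof}
The inequality $s_1\le u-s_2$ holds in $\mathbb C$. Let $u_1\ge s_1$ be the largest subharmonic minorant of the continuous function $u-s_2$. Poisson modification in small discs shows that $u_1$ is harmonic in the open set $\Omega=\{u_1<u-s_2\}$. Its restriction to $\mathbb C\setminus\Omega$ is continuous. By the continuity principle \cite[Theorem 3.1.3]{Ra}, $u_1$ is continuous in $\mathbb C$.

The function $u_2=u-u_1\ge s_2$ is subharmonic in $\Omega$. At the other points it equals $s_2$, and so it satisfies the submean inequality there as well. Thus $u_1$ and $u_2$ are subharmonic. Since their sum is harmonic off $\mathbb R$, so is each of them. Finally, $0\le u_j-s_j\le u-s_1-s_2$, and the right-hand side is a Poisson integral. Hence $u_j-s_j$ is a Poisson integral too.
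\end{proof}

\subsection{Splitting the zeros}

\begin{proposition}\label{split}
Let $B\in\mathcal E$ be a divisor of $A$ of type $b_1+b_2$. Let $s_j\in\mathcal P_{b_j}$, $j=1,2$, be uniform, and suppose that
$\log|B(x+i)|\ge s_1(x)+s_2(x)-O(1)$.
Then $B=B_1B_2$, where $B_j\in\mathcal E$, $\Type(B_j)=b_j$, and
$$
\log|B_j(x+i)|\ge s_j(x)-O(1),\qquad x\in\mathbb R .
$$
\end{proposition}

\begin{proof}
Set $u=u_B$, $s=s_1+s_2$, and $v=u-s=P[v]$. Subtracting a constant from $s_1$, we can assume that $v\ge v_0$, where the large number $v_0$ will be fixed in Step 3. The constants $c$, $C$, $C_0$, $C_1$, $C_2$, $\eps$ below depend only on $\delta$ and on the bounds for the densities of $n_{s_j}$. In particular, they do not depend on $v_0$.

{\bf Step 1. The zeros are dense on the scale $v$.}
Since $|\partial_yv|\le C$, we have $v(x+ih)\le v(x)+Ch$. Taking $h=v(x)$, we get
\begin{equation}\label{v1}
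\int_{\mathbb R}\frac{v(t)\,dt}{(t-x)^2+v(x)^2}\le C .
\end{equation}
Harnack's inequality at the height $|x-x'|$ gives
\begin{equation}\label{v2}
v(x')\le C\bigl(v(x)+|x-x'|\bigr).
\end{equation}
If $\xi\in\mathbb R$ and $h\ge C_1v(\xi)$ with $C_1$ large, then by \eqref{dy},
\begin{multline*}
\frac12\int\log\Bigl(1+\frac{h^2}{(t-\xi)^2}\Bigr)dn_u(t)=u(\xi+ih)-u(\xi)\\
\ge s(\xi+ih)-s(\xi)-v(\xi)\ge ch .
\end{multline*}
Since $dn_u\le\delta^{-1}dt$ and $\log(1+t^{-2})\in L^1(\mathbb R)$, it follows that
\begin{equation}\label{mass}
n_u([\xi-C_2h,\xi+C_2h])\ge ch .
\end{equation}
If $C_0$ is large, then by \eqref{v1}, for every $x$ there is $\xi$ such that
$$
v(x)\le\xi-x\le C_0v(x)/2,\qquad v(\xi)\le\frac{\xi-x}{C_1C_2}.
$$
We apply \eqref{mass} with $h=(\xi-x)/C_2$, and argue in the same way to the left of $x$. For large $v_0$ we conclude that each interval of length $C_0v(x)$ with an endpoint at $x$ contains at least $cv(x)$ zeros of $B$.

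Starting at $x_0=0$ and moving in both directions, divide $\mathbb R$ into intervals $I_j=[x_j,x_{j+1}]$ such that $|I_j|=2C_0\min_{I_j}v$. Apply the last conclusion at a point where this minimum is attained, and use \eqref{v2}. We obtain
\begin{equation}\label{blocks}
\card(\ZZ_B\cap I_j)\ge c|I_j|,\qquad c|I_j|\le v\le C|I_j|\ \text{ on }I_j .
\end{equation}
In particular, adjacent intervals have comparable lengths.

{\bf Step 2. A fractional splitting.}
Choose $\eps\in(0,1/2)$ such that both functions $s_j-\eps s$ are subharmonic. Apply Lemma~\ref{riesz} to these functions and to $(1-2\eps)u$, and add $\eps u$ to each summand. We get $u=u_1+u_2$, where
\begin{equation}\label{slack}
u_j\in\mathcal P_{b_j},\qquad u_j\ge s_j+\eps v,\qquad n_{u_j}\ge\eps n_u .
\end{equation}
Thus $p_t=n_{u_1}((t-\delta/2,t+\delta/2))\in[\eps,1-\eps]$ for $t\in\ZZ_B$.

{\bf Step 3. Rounding.}
Color a zero of $B$ red if the integer part of the distribution function of $\sum p_t\delta_t$ jumps there, and blue otherwise. Among any $n$ consecutive zeros, at least $\eps n-1$ have each color. Let $X$ be the set of red zeros, let $D$ be the distribution function of $n_X-n_{u_1}$ with $D(0)=0$, and let $D_1(x)=\int_0^xD(t)\,dt$. We have $|D|\le3$. We now change some colors so as to obtain
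\begin{equation}\label{disc}
|D(x)|\le C,\qquad |D_1(x)|\le Cv(x).
\end{equation}

Consider the first third and the last third of the zeros in the interior of $I_j$. By \eqref{blocks}, these two groups are at distance at least $c|I_j|$, and each of them contains at least $cv_0-2$ zeros of each color. Let us exchange the colors of two differently colored zeros, one from each group. This changes $D$ by $\pm1$ between them and does not change it elsewhere. So $\int_{I_j}D$ changes by an amount between $c|I_j|$ and $|I_j|$, in whichever direction we wish.

We treat $I_0,I_1,\dots$ in turn. Suppose that $j=0$ or $|D_1(x_j)|\le|I_{j-1}|$. Then $|D_1(x_{j+1})|\le C|I_j|$, and at most $C$ exchanges inside $I_j$ give $|D_1(x_{j+1})|\le|I_j|$. We fix $v_0$ so large that this many exchanges are always available. The intervals with $j<0$ are treated symmetrically. Now \eqref{disc} follows from \eqref{blocks}.

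{\bf Step 4. The error.}
Define $B_1$ by $\log|B_1|=u_1+\Phi_D$, as in \eqref{atom}, and set $B_2=B/B_1$. These functions are in $\mathcal E$ and have the required types. We have $\Phi_D(x+i)=J(x)-J(0)$, where
$$
J(x)=\int_{-\infty}^{\infty}D(t)\frac{x-t}{(x-t)^2+1}\,dt .
$$
This improper integral converges. Indeed, $D_1$ is Lipschitz and belongs to $L^1(\Pi)$, so $D_1(t)=o(|t|)$, and we can integrate by parts. The interval $|t-x|\le v(x)$ contributes at most $C\log v(x)$ to $|J(x)|$. On its complement, integration by parts and \eqref{disc}, \eqref{v1} give the bound $C$. Hence
$$
|\Phi_D(x+i)|\le C\log v(x)+O(1)\le\eps v(x)+O(1).
$$
By \eqref{uB}, $\log|B_j(x+i)|\ge u_j(x+i)-|\Phi_D(x+i)|-O(1)$ for $j=1,2$. It remains to use $u_j(x+i)\ge u_j(x)$ and \eqref{slack}.
\end{proof}

\section{Construction of subspaces of the same type}\label{s5}

In this section and the next one, $k$ is a fixed admissible function. As in the proof of \cite[Theorem 2]{BB}, we are going to use a nested family of divisors of $A$. First we decide how large they should be.

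\subsection{Choice of the weights}
Call a continuous real function $\phi$ on $\mathbb R$ {\it slow} if $|\phi(x)-\phi(x')|\lesssim1+|x-x'|^{1/2}$. Then $e^{\phi(x)}\asymp\int_x^{x+1}e^\phi$, and $|\partial_yP[\phi]|\lesssim y^{-1/2}$ for $y\ge1$. Therefore, for $b>0$ and large $h$, the function
\begin{equation}\label{slowpot}
P[\phi]\bigl(x+i(|y|+h)\bigr)+b|y|
\end{equation}
is a uniform element of $\mathcal P_b$, equal to $\phi+O(1)$ on $\mathbb R$.

\begin{lemma}\label{weights}
There are slow functions $\phi_a$, $0\le a\le\tau$, and a number $M$ such that $\phi_0=0$ and
\begin{gather}
\exp\bigl(\kappa(a)L+\phi_a-\phi_b\bigr)\in L^1(\Pi),\qquad 0\le a<b\le\tau,\label{w1}\\
\phi_\tau+\kappa(\tau)L\le\min\bigl(\log W,\ \tfrac12\log W+ML\bigr)+O(1).\label{w2}
\end{gather}
\end{lemma}

\begin{proof}
Set $\omega_0(x)=\inf_\xi\bigl(\log W(\xi)+|x-\xi|^{1/2}\bigr)$. Since $(\log W)''$ is bounded, Jensen's inequality gives $W(\xi)^{-p}\lesssim\int_{\xi-1}^{\xi+1}W^{-p}$ for each $p>0$. Hence
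$$
e^{-p\omega_0(x)}\lesssim\int_{\mathbb R}e^{-p|x-\xi|^{1/2}}W(\xi)^{-p}\,d\xi .
$$
Thus $\omega_0$ is finite and slow, $\omega_0\le\log W$, and (A2) remains true with $e^{\omega_0}$ in place of $W$. In other words, with $\omega=\omega_0-(\kappa(0)+\kappa(\tau))L$, we have
$$
e^{w_E}\in L^1(\Pi),\qquad w_E=\frac{L\sum_{a\in E}\kappa(a)-\omega}{|E|+1},
$$
for every finite $E\subset(0,\tau)$.

If $\kappa$ is unbounded, one-point sets $E$ show that $\omega(x)/L(x)\to\infty$ as $|x|\to\infty$. In this case we take $\phi_b=b\omega/(2\tau)$.

Suppose that $\kappa$ is bounded. Let $r\ge0$ be the largest value which it takes infinitely often on $(0,\tau)$. The set $E_0=\{a\in(0,\tau):\kappa(a)>r\}$ is finite. Set
$$
N=\sum_{a\in E_0}(\kappa(a)-r),\quad g=\omega+(r-N)L,\quad w=\max\Bigl(rL,\max_{E\subset E_0}w_E\Bigr).
$$
For every $E$ we have $w_E\le rL-g/(|E|+1)$, with equality if $E\supset E_0$ and $\kappa\ge r$ on $E$. Hence $w=rL$ where $g\ge0$, and $w=\max_{E\subset E_0}w_E$ where $g<0$. Since equality occurs for arbitrarily large sets $E$, we get
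\begin{equation}\label{w3}
e^{w-pg_+}\in L^1(\Pi)\qquad\text{for every }p>0 .
\end{equation}
For $0<b\le\tau$, define
$$
\phi_b=\kappa(0)L-w+\sum_{a\in E_0,\ a<b}\bigl(\kappa(a)L-w\bigr)_++\frac b{2\tau}\,g_+ .
$$
Considering the cases $a=0$, $a\in E_0$, and $\kappa(a)\le r$, we see that
$$
\kappa(a)L+\phi_a-\phi_b\le w-\frac{b-a}{2\tau}\,g_+,\qquad a<b .
$$
So \eqref{w1} follows from \eqref{w3}. Next,
$$
\phi_\tau-\kappa(0)L-\frac{g_+}2=\max_{E\subset E_0}\Bigl(L\sum_{a\in E}\kappa(a)-(|E|+1)w\Bigr).
$$
The right-hand side is at most $\omega$ because $w\ge w_E$. Where $g\ge0$, it equals $(N-r)L=\omega-g$. Thus $\phi_\tau+\kappa(\tau)L\le\omega_0-g_+/2$. Since $g-\omega_0$ is a constant multiple of $L$, we obtain \eqref{w2}.
\end{proof}

\subsection{Factors of zero type}
If $k$ is finite everywhere, set $V=0$. Otherwise, take $U$ from (A3); it belongs to the Cartwright class. After removing at least $2M$ of its zeros, we get from \eqref{w2} that
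$$
\phi_\tau+\kappa(\tau)L+\tfrac12\log^+|U|\le\log W+O(1)\quad\text{on }\mathbb R .
$$
The function $P[\log^+|U|]$ majorizes $\log^+|U|$ and coincides with it on $\mathbb R$, so it belongs to $\mathcal P_0$. We apply Lemma~\ref{riesz} to $u_A$ plus a constant, taking $s_2=\frac12P[\log^+|U|]$ and $s_1$ given by \eqref{slowpot} with $\phi=\phi_\tau+\kappa(\tau)L$, $b=\tau$. We obtain $V\in\mathcal P_0$ such that $V\ge\frac12\log^+|U|$, $dn_V\le\delta^{-1}dx$, and
\begin{equation}\label{top}
\phi_\tau+\kappa(\tau)L+V\le\log W+O(1)\quad\text{on }\mathbb R .
\end{equation}
The measure $n_V$ is infinite, since otherwise $U$ would have polynomial growth on $i\mathbb R$ by \eqref{dy}. Note that \eqref{top} also holds in the case $V=0$.

Let $\Sigma=\{k>0\}\cup\{0,\tau\}$. Choose numbers $\eps_a\ge0$, $a\in\Sigma$, with sum at most $1$, which are positive exactly when $k(a)=\infty$. Set $\psi_a=\kappa(a)L+\eps_aV\ge0$. For each $a\in\Sigma$ there is $U_a\in\mathcal E$ of zero type such that
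\begin{equation}\label{Ua}
\deg U_a=k(a),\qquad |U_a(x+i)|\lesssim e^{\psi_a(x)} .
\end{equation}
For finite $k(a)$ we take $U_a=z^{k(a)}$. For infinite $k(a)$ we apply \eqref{atom} to $\eps_aV$, placing the zeros at the jumps of the integer part of the distribution function of $\eps_an_V$, and then remove finitely many zeros.

\subsection{Nested divisors and the measure}
Set
$$
\chi_b=\phi_b+V\sum_{a\in\Sigma,\ a<b}\eps_a\quad(b<\tau),\qquad \chi_\tau=\phi_\tau+\kappa(\tau)L+V .
$$
For $a<b$, the difference $\chi_b-\chi_a$ is a slow function plus a nonnegative multiple of $V$. By \eqref{slowpot}, it coincides on $\mathbb R$, up to $O(1)$, with a uniform element of $\mathcal P_{b-a}$.

We claim that there are $G_a\in\mathcal E$, $a\in\Sigma$, such that $G_0=1$, $G_\tau=A$, $\Type(G_a)=a$, and for $a<b$,
\begin{equation}\label{Ga}
G_b/G_a\in\mathcal E,\qquad |(G_b/G_a)(x+i)|\gtrsim e^{\chi_b(x)-\chi_a(x)},
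\end{equation}
with constants depending on $a$ and $b$. For the pair $0,\tau$ this is \eqref{top}. We add the other points of $\Sigma$ one at a time. To insert $c$ between two neighboring points $a<b$, we apply Proposition~\ref{split} to $G_b/G_a$, with the potentials corresponding to $\chi_c-\chi_a$ and $\chi_b-\chi_c$. The estimates for the other new pairs follow by multiplication.

Define
$$
F_a=G_aU_a,\quad S_a=A/G_a\quad(a<\tau),\qquad F_\tau=A,\quad S_\tau=U_\tau .
$$
Then $F_aS_a=AU_a$, $\Type(F_a)=a$ and $\Type(S_a)=\tau-a$. Both countable families
$$
\mathcal F=\{G_a,F_a:a\in\Sigma\},\qquad \mathcal S=\{A/G_a,S_a:a\in\Sigma\}
$$
contain the constant $1$. Let $\mathcal N$ be the set of regular measures $\nu$ such that $\mathcal F\subset\mathcal A(\nu)$ and $\mathcal S\subset\mathcal A(\mu)$.

\begin{lemma}\label{lower}
The set $\mathcal N$ is nonempty, and $d_\nu\ge k$ for every $\nu\in\mathcal N$.
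\end{lemma}

\begin{proof}
The second assertion follows from Lemma~\ref{rank}. To prove the first one, we check that
\begin{equation}\label{pair}
\sum_{t\in T}\frac{|F(t)S(t)|}{\jb t^2|A'(t)|}<\infty,\qquad F\in\{G_a,F_a\},\ S\in\{A/G_b,S_b\}.
\end{equation}
If $a\ge b$, then $FS$ vanishes on $T$. Let $a<b$. Recall that $|F(t)|\le|F(t+i)|$, $|S(t)|\le|S(t+i)|$ and $|A'(t)|\asymp W(t)$. By \eqref{Ua} and \eqref{Ga}, on $T$ we have $|FS/A'|\lesssim e^{\psi_a+\chi_a-\chi_b}$, with the additional factor $e^{\psi_\tau}$ if $b=\tau$. In both cases this bound is at most $\exp(\kappa(a)L+\phi_a-\phi_b)$. The last exponent is slow, so \eqref{pair} follows from \eqref{w1}.

Enumerate $\mathcal F=\{f_j\}_{j\ge1}$ and $\mathcal S=\{g_j\}_{j\ge1}$, with repetitions if necessary. Let $c_{pq}$ be the sum \eqref{pair} for $f_p$ and $g_q$. Set
$$
\alpha_j=\frac{2^{-j}}{1+\max_{p,q\le j}c_{pq}},\qquad f=\sum_j\alpha_j|f_j|,\qquad g=\sum_j\alpha_j|g_j| .
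$$
Then $\sum_{T}fg/(\jb t^2|A'|)\le1$, and $f,g$ are positive and finite on $T$. Take $\nu=g/(f|A'|)$, so that $\mu=f/(g|A'|)$. We have $f^2\nu=g^2\mu=fg/|A'|$, and hence $\nu\in\mathcal N$.
\end{proof}

\section{Removing the extra subspaces}\label{s6}

\subsection{A perturbation of the measure}
We first deal with a single value of the type. The proof combines a weak type estimate with a P\'olya type argument. Both tools were used in \cite{BB}, see also \cite{BBB}. For the second one we use de Branges' device of taking powers of a function of zero type, cf.\ \cite{dB,MP}.

\begin{lemma}\label{kill}
Let $\nu$ be regular and $0\le a<\tau$. Let $H_1=1,H_2,\dots,H_n\in\mathcal E\cap\mathcal A(\nu)$ have type at most $a$. Let $G\in\mathcal E$ be a divisor of $A$ such that $\Type(G)>a$ and $A/G\in\mathcal A(\mu)$. Then there is a positive measure $\rho$ on $\ZZ_G$, with $H_j/\jb t\in L^2(\rho)$ for all $j$, which has the following property. For every $\eps>0$ and $\nu'=\nu+\eps\rho$, the space $\HH_a^+(\nu')$ is the closed span of $\HH_a^-(\nu')$ and the spaces $\HH_{H_j}(\nu')$.
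\end{lemma}

\begin{proof}
Set $\Gamma(t)=\max_j|H_j(t+i)|$. Choose $y_m$ such that $y_1\ge2$, $y_{m+1}\ge4y_m$, and $\sum_tH_j(t)^2\nu_t/(t^2+y_m^2)\le2^{-m}$ for all $j$. Define
$$
\rho_t=\frac1{\Gamma(t)^2}\Bigl(1+\sum_{m\ge1}2^{-m}y_m\mathbf 1_{[y_m,2y_m]}(t)\Bigr),\qquad t\in\ZZ_G .
$$
Since $|H_j(t)|\le\Gamma(t)$, for fixed $\eps$ we have
\begin{equation}\label{Q}
\sum_{t\in T}\frac{H_j(t)^2\nu'_t}{t^2+y_m^2}\lesssim2^{-m}+\frac1{y_m}+\sum_{l\ge1}\frac{2^{-l}y_l^2}{y_l^2+y_m^2}\lesssim2^{-m}.
\end{equation}
In particular, $\nu'$ is regular and $H_j\in\mathcal A(\nu')$.

Suppose that the conclusion fails. Then there is a real function $F\in\HH_a^+(\nu')$ of norm $1$ which is orthogonal to $\HH_a^-(\nu')$ and to all $R_\zeta H_j$. With $\sigma=F\nu'$, the last condition reads
\begin{equation}\label{comm}
H_j\,\CC\sigma=\CC(H_j\sigma),\qquad 1\le j\le n .
\end{equation}
By Lemma~\ref{dual}, $A\,\CC\sigma$ has type at most $\tau-a$. Therefore
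\begin{equation}\label{Lam}
F\,\CC\sigma=\Lambda+\CC(F^2\nu'),
\end{equation}
where $\Lambda$ is a Cartwright function of zero type. Set
$$
T'=\{t\in\ZZ_G:\dist(t,\ZZ_F)\ge\delta/3\}.
$$

{\bf Step 1. $\Lambda$ has polynomial growth on $T'$.}
For $t\in T'$,
$$
\Lambda(t)=\frac{F'(t)}{F(t)}F(t)^2\nu'_t+F(t)\sum_{s\ne t}\frac{\sigma_s}{t-s}-\sum_{s\ne t}\frac{F(s)^2\nu'_s}{t-s}.
$$
The first term is $O(\jb t^2)$ by the Hadamard factorization of $F$, and the third one is bounded. In the second term, $|F(t)|\le(\nu'_t)^{-1/2}\lesssim\Gamma(t)$, and the sum is the mean value of $\CC\sigma$ over any circle $|z-t|=r$ with $r<\delta$. Choose $r\in[\delta/4,\delta/2]$ so that the distance from this circle to the zeros of all $H_j$ is bounded below independently of $t$. By \eqref{elem} and \eqref{comm}, $\Gamma(t)|\CC\sigma(z)|$ is bounded on this circle by a constant times a fixed power of $\jb t$.

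{\bf Step 2. $\Lambda$ is a polynomial.}
For $t\in\ZZ_G\setminus T'$, choose $\lambda_t\in\ZZ_F$ with $|\lambda_t-t|<\delta/3$. These zeros are distinct. Set
$$
F_1(z)=F(z)\prod_{t\in\ZZ_G\setminus T'}\frac{(z-t)(i-\lambda_t)}{(z-\lambda_t)(i-t)} .
$$
If $\dist(z,\ZZ_G\setminus T')\ge\delta/2$, then the factors are $1+O\bigl(\jb z/(\jb t\jb{z-t})\bigr)$, and so $|F_1(z)|\lesssim\jb z^N|F(z)|$ for some $N$. Thus $F_1\not\equiv0$ is a Cartwright function of type at most $a$, and all the poles of $F_1/G$ lie in $T'$. Since $F\in L^2(\nu)$ and $A/G\in\mathcal A(\mu)$, the Cauchy--Schwarz inequality gives
$$
\sum_{t\in T'}\frac{|F_1(t)|}{\jb t^{N+1}|G'(t)|}\lesssim\sum_{t\in\ZZ_G}\frac{|F(t)|}{\jb t|G'(t)|}<\infty .
$$
Suppose that $\Lambda$ is not a polynomial. By Step 1, dividing it by a polynomial we get a nonconstant entire function $\Lambda_1$ with $|\Lambda_1(t)|\le\jb t^{-N-1}$ on $T'$. By (P), for every integer $p\ge1$, the function $\Lambda_1^pF_1/G$ is the Cauchy transform of a measure whose total variation is bounded independently of $p$. Letting $p\to\infty$, we see that $|\Lambda_1|\le1$ outside $\mathbb R\cup\ZZ_{F_1}$. This contradicts Liouville's theorem.

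{\bf Step 3. Comparison on $[y_m,2y_m]$.}
Let $m$ be large, $y=y_m$, and $J=T'\cap[y,2y]$. By Levinson's theorem, a real Cartwright function of type $b$ has $(b/\pi+o(1))r$ zeros in the right half of the disc $|z|\le r$. Since $\Type(G)>\Type(F)$, we get $\card J\ge cy$. Set $\eta_m=\sum_{t\ge y}F(t)^2\nu'_t$, so that $\eta_m\to0$. We claim that for a large constant $C$ and all large $m$, each of the following inequalities fails for at most $cy/5$ points $t\in J$:
\begin{align}
|F(t+i)|&\le C|F(t)|,\label{i1}\\
F(t)^2\nu'_t&\le C\eta_m/y,\label{i2}\\
\Gamma(t)|\CC\sigma(t+i)|&\le C2^{-m/2},\label{i3}\\
|F(t+i)\,\CC\sigma(t+i)|&\ge1/(4y).\label{i4}
\end{align}

Since $F$ is real, counting its zeros with multiplicities we have
$$
\Bigl|\frac{F(t+i)}{F(t)}\Bigr|^2=\prod_{\lambda\in\ZZ_F}\Bigl|1+\frac1{(t-\lambda)^2}\Bigr|\le\exp\sum_{\lambda\in\ZZ_F}\frac1{|t-\lambda|^2}.
$$
Each of the $O(y)$ zeros with $|\lambda|\le4y$ contributes $O(1)$ to $\sum_{t\in J}\sum_\lambda|t-\lambda|^{-2}$, and the other zeros contribute $O(1)$ in total. So the claim for \eqref{i1} follows from Chebyshev's inequality, as does the claim for \eqref{i2}.

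For the other two inequalities we use the estimate
\begin{equation}\label{weak}
\card\{t\in T:|\CC\omega(t+i)|>\alpha\}\lesssim\|\omega\|/\alpha,\qquad\alpha>0,
\end{equation}
valid for finite complex measures $\omega$. As $T$ is uniformly discrete, it follows from the weak type $(1,1)$ bound for the nontangential maximal function of a Cauchy integral \cite[Chapters I, III]{Ga}. By \eqref{Q} and the Cauchy--Schwarz inequality,
$$
\sum_{|s|\le4y}|H_j(s)\sigma_s|\lesssim2^{-m/2}y,\qquad \sum_{|s|>4y}\frac{|H_j(s)\sigma_s|}{|s|}\lesssim2^{-m/2}.
$$
Together with \eqref{comm} and \eqref{weak}, this gives the claim for \eqref{i3}.

If $\Lambda\not\equiv0$, then \eqref{i4} follows from \eqref{Lam} and Step 2, because $\CC(F^2\nu')(t+i)\to0$ as $t\to\infty$. If $\Lambda\equiv0$, we split the probability measure $F^2\nu'$ into a fixed compactly supported part and a part of small mass. For large $m$, the transform of the first part has modulus at least $2/(5y)$ on $J+i$. We apply \eqref{weak} with $\alpha=1/(10y)$ to the second part. The claim is proved.

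Thus all four inequalities hold at some $t\in J$. Since $\nu'_t\ge\eps2^{-m}y/\Gamma(t)^2$, inequalities \eqref{i1}--\eqref{i3} give
$$
|F(t+i)\,\CC\sigma(t+i)|\lesssim\eta_m^{1/2}/y .
$$
For large $m$ this contradicts \eqref{i4}.
\end{proof}

\subsection{Semicontinuity}
For $F\in\mathcal F$, $S\in\mathcal S$ and regular measures $\nu,\nu'$, set
$$
p_F(\nu,\nu')=\sum_{t\in T}\frac{F(t)^2|\nu_t-\nu_t'|}{\jb t^2},\qquad
\widetilde p_S(\nu,\nu')=\sum_{t\in T}\frac{S(t)^2|\mu_t-\mu_t'|}{\jb t^2}.
$$
These pseudometrics identify $\mathcal N$ with a closed subset of a countable product of spaces $\ell^1$. So $\mathcal N$ is separable and completely metrizable.

We identify $\HH(\nu)$ with $\ell^2(T)$ by the map $F\mapsto\{F(t)\nu_t^{1/2}\}$. Let $e_t$ be the standard basis, and fix numbers $\beta_t>0$ with $\sum_t\beta_t=1$. For a closed subspace $\mathcal L$ with orthogonal projection $P_{\mathcal L}$, set
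$$
\Theta(\mathcal L)=\sum_{t\in T}\beta_t\|P_{\mathcal L}e_t\|^2,\qquad \theta^\pm(a,\nu)=\Theta(\HH_a^\pm(\nu)).
$$
The function $\Theta$ is strictly increasing with respect to inclusion.

\begin{lemma}\label{semi}
Equip the set of regular measures with the metric $p_1+\widetilde p_1$. Then $\theta^+$ is upper semicontinuous and $\theta^-$ is lower semicontinuous, jointly in $(a,\nu)$. For $F\in\mathcal F$, the function $\Theta(\HH_F(\nu))$ is lower semicontinuous on the set $\{\nu:F\in\mathcal A(\nu)\}$ with respect to $p_1+p_F$.
\end{lemma}

\begin{proof}
Let $a_n\to a$ and $\nu^{(n)}\to\nu$. Suppose that unit vectors $f_n\in\HH^+_{a_n}(\nu^{(n)})$ converge weakly in $\ell^2(T)$ to $f\in\HH(\nu)$. Since $(\mu^{(n)}_t)^{1/2}/\jb t\to\mu_t^{1/2}/\jb t$ in $\ell^2(T)$, we have $f_n\to f$ pointwise off $\mathbb R$. Also, $|f_n(z)/A(z)|\le C|z|$ for $|y|\ge1$. By the Phragm\'en--Lindel\"of principle,
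$$
|f_n(z)/A(z)|\le C|z|e^{(a_n-\tau)(|y|-1)},\qquad|y|\ge1 .
$$
Hence $f\in\HH_a^+(\nu)$. Since $\|P_{\mathcal L}e_t\|$ is the maximal modulus of the coordinate $t$ on the unit ball of $\mathcal L$, it follows that $\theta^+$ is upper semicontinuous. By Lemma~\ref{dual}, $\theta^-(a,\nu)=1-\theta^+(\tau-a,\mu)$, which gives the assertion for $\theta^-$.

Finally, each finite linear combination of the functions $R_\zeta F$ defines a vector in $\ell^2(T)$ which depends continuously on $\nu$. So the distance from $e_t$ to $\HH_F(\nu)$ is an infimum of continuous functions.
\end{proof}

\subsection{A generic measure. Proof of Theorem~\ref{main}}
By Theorem~\ref{nec}, it remains to find $\nu$ with $d_\nu=k$. We show that this holds for generic $\nu\in\mathcal N$, that is, outside a set of the first category.

For two regular measures $\nu,\nu'$, let $\nu^{[r]}$ be equal to $\nu'$ on $[-r,r]$ and to $\nu$ elsewhere. Let $O$ be a neighborhood of $\nu\in\mathcal N$ defined by finitely many inequalities of the form $p_F(\nu,\cdot)<\eta$, $\widetilde p_S(\nu,\cdot)<\eta$. Suppose that $\nu'$, not necessarily in $\mathcal N$, satisfies these inequalities. Then $O$ contains the whole segment joining $\nu$ and $\nu^{[r]}$. Moreover, as $r\to\infty$, we have $\nu^{[r]}\to\nu'$ in each pseudometric in which the distance between $\nu$ and $\nu'$ is finite.

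{\bf Step 1. A fixed type.}
Fix $a\in[0,\tau]$ with $k(a)<\infty$. Set $\mathcal L_a=\HH_{F_a}$ if $a\in\Sigma$, and $\mathcal L_a=\HH_a^-$ otherwise. We claim that
\begin{equation}\label{g1}
\HH_a^+(\nu)=\mathcal L_a(\nu)\qquad\text{for generic }\nu\in\mathcal N .
\end{equation}
For $a=\tau$ this is clear, because $\HH_A=\HH$. Let $a<\tau$ and $\alpha>0$. By Lemma~\ref{semi}, the set
$$
Y=\{\nu\in\mathcal N:\theta^+(a,\nu)-\Theta(\mathcal L_a(\nu))\ge\alpha\}
$$
is closed. It suffices to prove that it has no interior points.

Suppose that $Y$ contains a neighborhood $O$ of $\nu$. We may assume that $O$ is defined by the functions $G_b$, $F_b$, $A/G_b$, $S_b$, with $b$ in a finite set $\Sigma'\subset\Sigma$ which contains $0$, $\tau$, and also $a$ if $a\in\Sigma$. Let $c$ be the smallest point of $\Sigma'$ larger than $a$. Apply Lemma~\ref{kill} with $G=G_c$, taking for the $H_j$ all the functions $G_b,F_b$ with $b\in\Sigma'$, $b\le a$.

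The functions $G_b,F_b$ with $b\ge c$ vanish on $\ZZ_G$. So, for $\nu'=\nu+\eps\rho$, the relevant distances $p_F(\nu,\nu')$ are $O(\eps)$. Since $\mu'\le\mu$, the distances $\widetilde p_S(\nu,\nu')$ tend to zero with $\eps$ by dominated convergence. Fix $\eps$ so small that $\nu'$ satisfies the inequalities defining $O$. Then $\nu^{[r]}\in Y$ for all $r$, and Lemma~\ref{semi} gives $\HH_a^+(\nu')\ne\mathcal L_a(\nu')$.

However, all the spaces which span $\HH_a^+(\nu')$ in Lemma~\ref{kill} lie in $\mathcal L_a(\nu')$. This follows from \eqref{between} and, for $a\in\Sigma$, from the identity $R_\zeta G_a=R_0^{k(a)}R_\zeta F_a$. This contradiction proves \eqref{g1}.

Interchanging $\nu,\mathcal F$ with $\mu,\mathcal S$, we get in the same way, for $a\in\Sigma$ with $k(a)<\infty$,
\begin{equation}\label{g2}
\tH^+_{\tau-a}=\tH_{S_a}\qquad\text{for generic }\nu\in\mathcal N .
\end{equation}
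Here the case $a=0$ is trivial. For $a>0$, the $H_j$ are the functions $A/G_b,S_b$ with $b\in\Sigma'$, $b\ge a$, and $G=A/G_c$, where $c$ is the largest point of $\Sigma'$ smaller than $a$.

{\bf Step 2. Only countably many types matter.}
For rational $p<q$, let $Z_{p,q}$ be the set of $\nu\in\mathcal N$ such that
$$
\theta^-(a,\nu)\le p<q\le\theta^+(a,\nu)
$$
for some $a\in[0,\tau]$. This point $a=a(\nu)$ is unique, because $\HH_a^+\subset\HH_b^-$ for $a<b$. By Lemma~\ref{semi}, the graph of $a(\cdot)$ is closed in $\mathcal N\times[0,\tau]$. Hence $Z_{p,q}$ is closed and $a(\cdot)$ is continuous on it.

Let us show that $a(\cdot)$ is locally constant on the interior of $Z_{p,q}$. Let $O\subset Z_{p,q}$ be a neighborhood of $\nu$ as above, and let $\nu'\in O$. The measures on the segment joining $\nu$ and $\nu^{[r]}$ differ from $\nu$ at finitely many points. So they define the same space $\HH$, with equivalent norms. On this segment the continuous function $a(\cdot)$ therefore takes values in the countable set $\{d_\nu>0\}$, and hence it is constant. Letting $r\to\infty$, we get $a(\nu')=a(\nu)$.

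Since $\mathcal N$ is separable, the values of the functions $a(\cdot)$ on the interiors of all $Z_{p,q}$ form a countable set $\Sigma^*$. A generic $\nu$ lies on the boundary of no $Z_{p,q}$. If $d_\nu(a)>0$, then $\nu\in Z_{p,q}$ and $a=a(\nu)$ for some $p<q$. Thus, for generic $\nu$, the function $d_\nu$ vanishes outside $\Sigma^*$.

{\bf Step 3. Conclusion.}
By Lemma~\ref{lower} and the Baire theorem, there is $\nu\in\mathcal N$ such that $d_\nu=0$ outside $\Sigma^*$, \eqref{g1} holds for all $a\in\Sigma\cup\Sigma^*$ with $k(a)<\infty$, and \eqref{g2} holds for all $a\in\Sigma$ with $k(a)<\infty$. Then $d_\nu(a)=0=k(a)$ for $a\notin\Sigma$. If $a\in\Sigma$ and $k(a)<\infty$, then by Lemmas~\ref{dual} and \ref{rank} we have $d_\nu(a)=\deg U_a=k(a)$. If $k(a)=\infty$, then $d_\nu(a)=\infty$ by Lemma~\ref{lower}. Hence $d_\nu=k$. \qed

\medskip
For $k\equiv0$, the set $\mathcal N$ consists of all regular measures. So the proof also shows that a generic regular measure on a uniformly discrete spectrum generates a thin chain.

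\end{document}
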